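# Origin and Magnitude of Extreme Parametric Sensitivity in the Steady-State Photoisomerization of Model Rhodopsin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of model rhodopsin have shown that minute changes in the Hamiltonian can shift the steady-state photoisomerization quantum yield by tens of percent, and quantum chaos was proposed as the cause. We treat this effect analytically at zero temperature. For weak damping we obtain the yield across an isolated avoided crossing from the nonsecular Redfield equation. Its maximal change is a product of three factors: the flux through the two levels, the contrast between their fates, and the mismatch between how they are fed and drained. We then prove that chaos is neither necessary nor sufficient for the effect. Arbitrarily close to the separable limit of the rhodopsin model, the yield halves within an arbitrarily narrow parameter window. Conversely, for chaotic (random-matrix) eigenstates the yield fluctuations vanish as the number of decay channels grows, whatever the level spacing statistics. For a long uniform cascade the yield follows exactly a beta distribution.

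---

Vision begins with the *cis*–*trans* photoisomerization of retinal in rhodopsin, which forms its product within 200 fs [1] and has a quantum yield (QY) of about two thirds [2]. The standard minimal description is the two-state two-mode (2S2M) model of Stock and co-workers, coupled to harmonic baths [3,4]. Chuang and Brumer [5] found numerically that its steady-state QY moves erratically between 35% and 75% when the inverse torsional mass is varied by ±5%, although the early dynamics hardly changes. Having observed level repulsion in the spectrum, they conjectured that quantum chaos is responsible. They left the connection open, and called for a criterion suited to spectra with both regular and chaotic parts.

Subsequent simulations gave the spread of the QY in an inhomogeneous ensemble [6]. In the Rabi [7] and Holstein [8] models, similar spikes in nonequilibrium steady states were traced to avoided crossings, and Ref. [8] supplied a kinetic model for their dependence on the environment. Level repulsion in Liouvillian spectra has meanwhile been shown to be an unreliable guide to dynamics [9]. To our knowledge, neither the size of the change in the QY nor the influence of chaos on it has been derived.

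Here we derive both. Result 1 gives the line shape and maximal amplitude of the effect at an isolated crossing in an arbitrary relaxation network. Result 2 proves that extreme sensitivity occurs in the 2S2M model without chaos. Results 3 and 4 show that chaotic eigenstates with many decay channels suppress it, and give the rate of suppression. The common criterion is a bottleneck: a large share of the population must pass through a few levels, or a few transitions, while its fate is undecided.

We begin with the model and the definition of the yield, and then treat parameter variation and eigenstate statistics in turn. Experimental tests and remaining problems follow. All results are analytic, and the technical estimates are proved in the Supporting Information (Secs. S1–S5).

***Models and Method—*** With $\hbar=1$, the 2S2M Hamiltonian for diabatic states $|0\rangle,|1\rangle$, torsion $\phi$ and stretching mode $x$ is

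$$H_{\rm s}=-\frac{\partial_\phi^2}{2m}+\frac{\omega}{2}(x^2-\partial_x^2)+\sum_{n=0,1}\Big[E_n+(-1)^n\frac{V_n}{2}(1-\cos\phi)+n\kappa x\Big]|n\rangle\langle n|+\lambda x\big(|0\rangle\langle1|+|1\rangle\langle0|\big).\tag{1}$$

The baths couple through $S_x=|1\rangle\langle1|x$ and $S_\phi=|1\rangle\langle1|(1-\cos\phi)$. As in the simulations, we work in a finite basis. Only Result 2 uses these particular operators. Elsewhere $H_{\rm s}$, the couplings $S_b$ and the initial state $\rho(0)$ are general real symmetric matrices.

*System-Bath Coupling:* Let $H_{\rm s}|i\rangle=\epsilon_i|i\rangle$. At zero temperature, with Lamb shifts omitted as in Ref. [5], the nonsecular Redfield equation is

$$\dot\rho=-i[H_{\rm s},\rho]+\eta\mathcal D\rho,\qquad \mathcal D\rho=\sum_b\big([\Lambda_b\rho,S_b]+[S_b,\rho\Lambda_b^\dagger]\big),\tag{2}$$

where $\langle j|\Lambda_b|i\rangle=\frac12J_b(\epsilon_i-\epsilon_j)\langle j|S_b|i\rangle$. The spectral densities are $J_b(\Omega)=\eta_b\Omega e^{-\Omega/\omega_{c,b}}$ for $\Omega>0$ and zero otherwise, with $\eta_b>0$. The factor $\eta$ sets the overall damping strength.

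*Quantum Yield:* The product is metastable, so an infinite-time yield requires a convention. We call the eigenstates below a threshold energy *committed*, label each as *cis* or *trans*, and drop the elements of $S_b$ between committed states. This neglects deep tunneling. All other levels are *undecided* and are assumed to have positive decay rates. The yield $Y$ is the final population of the committed *trans* states. Result 2 does not use this convention.

In the secular approximation, level $i$ decays to $j$ at the rate $W_{ij}=\eta\sum_bJ_b(\epsilon_i-\epsilon_j)\langle j|S_b|i\rangle^2$. Set $\Gamma_i=\sum_jW_{ij}$, $p_{ij}=W_{ij}/\Gamma_i$ and $\pi_i=\rho_{ii}(0)$. The *flux* $f_j$ is the probability of visiting $j$, and the *committor* $q_i$ is the probability of ending in *trans* from $i$. They obey

$$f_j=\pi_j+\sum_if_ip_{ij},\qquad q_i=\sum_jp_{ij}q_j,\qquad Y=\sum_i\pi_iq_i,\tag{3}$$

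with $q=1$ on committed *trans* states and $q=0$ on committed *cis* states.

***Variation of System Parameters—*** We first follow the yield through a single crossing, and then examine the separable limit of Eq. (1).

*Passage Through an Avoided Crossing:* Near an isolated avoided crossing of two undecided levels, a smooth change of basis gives $H_{\rm s}=H_0+h$. Two states $|\alpha\rangle,|\beta\rangle$, with projector $P$, share the energy $\epsilon_*$ in $H_0$, which has no other degeneracy. The remainder acts only on this pair:

$$h=\begin{pmatrix}\delta/2&v\\v&-\delta/2\end{pmatrix}=\tfrac12\mathbf h\cdot\boldsymbol\sigma,\qquad\mathbf h=(2v,0,\delta).$$

Here $\boldsymbol\sigma$ denotes the Pauli matrices, $\delta$ measures the parameter change, and $2|v|$ is the minimum gap. The slowly varying quantities $H_0$, $S_b$ and $\rho(0)$ are held fixed.

For every other level $j$, let $G_j=\eta\sum_bJ_b(|\epsilon_j-\epsilon_*|)PS_b|j\rangle\langle j|S_bP$. Three $2\times2$ matrices describe the feeding of the pair, its decay, and the part of that decay which ends in *trans*:

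$$\begin{aligned}
F&=P\rho(0)P+\sum_{\epsilon_j>\epsilon_*}\frac{f_j}{\Gamma_j}G_j=\frac f2(1+\mathbf s\cdot\boldsymbol\sigma),\\
\Gamma&=\sum_{\epsilon_j<\epsilon_*}G_j=\gamma(1+\mathbf a\cdot\boldsymbol\sigma),\\
\Gamma^q&=\sum_{\epsilon_j<\epsilon_*}q_jG_j=q_*\Gamma+\gamma\,\mathbf c\cdot\boldsymbol\sigma.
\end{aligned}\tag{4}$$

The $f_j$, $\Gamma_j$ and $q_j$ in these sums follow from Eq. (3) for $H_0$ and do not depend on the basis chosen within the pair. The right-hand sides define the scalars $f,\gamma,q_*$ and the vectors $\mathbf s,\mathbf a,\mathbf c$, which lie in the $xz$ plane. We assume that $f>0$ and that every state of the pair decays, so $|\mathbf a|<1$. Put $\mathbf d=\mathbf s-\mathbf a$ and $A=1-\mathbf a\mathbf a^\top$.

**Result 1.** *For small $\varepsilon=\eta+|\delta|+|v|$, with energies in a fixed unit, Eq. (2) gives*

$$Y=Y_0+fR+O(\varepsilon),\qquad R=\frac{(\mathbf c\cdot\mathbf h)(\mathbf d\cdot\mathbf h)+(\det\Gamma)\,\mathbf c^\top A^{-1}\mathbf d}{\mathbf h^\top A\mathbf h+\det\Gamma},\tag{5}$$

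*where $Y_0$ is a constant and the error is uniform in the ratios $\delta:v:\eta$. All values of $fR$ lie in one interval of length*

$$\boxed{\Sigma=f\,\Delta q\,\chi},\qquad\chi=\tfrac12\sqrt{|\mathbf s-\mathbf a|^2-|\mathbf s\times\mathbf a|^2}.\tag{6}$$

*Here $\Delta q$ is the difference between the largest and smallest committors $\langle\psi|\Gamma^q|\psi\rangle/\langle\psi|\Gamma|\psi\rangle$ among states $\psi$ of the pair. A sweep of $\delta$ fills this interval in the secular limit $\eta/v\to0$.*

*Proof.* Section S2 shows that, up to $O(\varepsilon)$, the yield is a constant plus ${\rm Tr}(\Gamma^qX)$. The time-integrated density matrix $X$ of the pair solves

$$i[h,X]+\tfrac12\{\Gamma,X\}=F.\tag{7}$$

With $X=\frac12(r_0+\mathbf r\cdot\boldsymbol\sigma)$, the scalar part is $\gamma(r_0+\mathbf a\cdot\mathbf r)=f$. Eliminating $r_0$ from the vector part leaves $\gamma A\mathbf r-\mathbf h\times\mathbf r=f\mathbf d$.

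Write $\mathbf r=\mathbf r_\parallel+r_y\hat{\mathbf y}$ and $\mathbf h_\perp=\mathbf h\times\hat{\mathbf y}$. The $y$ component gives $\gamma r_y=-\mathbf h_\perp\cdot\mathbf r_\parallel$, and hence

$$(\gamma^2A+\mathbf h_\perp\mathbf h_\perp^\top)\,\mathbf r_\parallel=\gamma f\mathbf d.$$

Since $\det\Gamma=\gamma^2(1-a^2)$, this $2\times2$ matrix has adjugate $(\det\Gamma)A^{-1}+\mathbf h\mathbf h^\top$ and determinant $\gamma^2(\det\Gamma+\mathbf h^\top A\mathbf h)$. Substitution in ${\rm Tr}(\Gamma^qX)=q_*f+\gamma\,\mathbf c\cdot\mathbf r$ gives Eq. (5).

Next let $\tilde{\mathbf c}=A^{-1/2}\mathbf c$ and $\tilde{\mathbf d}=A^{-1/2}\mathbf d$, and let $\hat{\mathbf e}$ be the direction of $A^{1/2}\mathbf h$. Then $R$ is a weighted mean of $(\tilde{\mathbf c}\cdot\hat{\mathbf e})(\tilde{\mathbf d}\cdot\hat{\mathbf e})$ and $\tilde{\mathbf c}\cdot\tilde{\mathbf d}$, and the second weight vanishes as $\eta/v\to0$. A sweep of $\delta$ turns $\hat{\mathbf e}$ through half a circle. The first quantity therefore ranges between

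$$R_\pm=\tfrac12\big(\tilde{\mathbf c}\cdot\tilde{\mathbf d}\pm|\tilde{\mathbf c}||\tilde{\mathbf d}|\big).$$

The second quantity equals $R_++R_-$, which lies in the same interval because $R_-\le0\le R_+$. Thus $\Sigma=f|\tilde{\mathbf c}||\tilde{\mathbf d}|$.

The extreme committors $q_*+\mu$ solve $\det[\Gamma^q-(q_*+\mu)\Gamma]=0$, that is, $\mu^2=|\mathbf c-\mu\mathbf a|^2$. The roots differ by $\Delta q=2|\tilde{\mathbf c}|/\sqrt{1-a^2}$. Finally, $(1-a^2)|\tilde{\mathbf d}|^2=|\mathbf d|^2-|\mathbf a\times\mathbf d|^2=4\chi^2$, which gives Eq. (6). ∎

The mixed Lorentzian and dispersive profile in Eq. (5) is familiar from the anticrossing signals of two decaying atomic levels [10]. Result 1 establishes it for the yield of a whole cascade and factorizes its amplitude.

Each factor in Eq. (6) lies between 0 and 1, so a jump of 0.2 in the QY requires at least a fifth of the population to pass through the pair. The effect disappears exactly when all states of the pair share the same fate ($\Delta q=0$) or when feeding is proportional to draining ($\mathbf s=\mathbf a$). Nonsecular terms reshape the resonance but cannot take the yield outside its secular range. This is consistent with the qualitative agreement between the two treatments in Ref. [5].

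For levels localized in different wells, the matrices in Eq. (4) are nearly diagonal. In the diagonal case Eq. (5) reduces to

$$Y-Y_{\rm off}=(q_\beta-q_\alpha)\,\frac{f_\alpha\Gamma_\beta-f_\beta\Gamma_\alpha}{\Gamma_\alpha+\Gamma_\beta}\;\frac{\delta_{1/2}^2-\gamma^2}{\delta^2+\delta_{1/2}^2},\qquad\delta_{1/2}^2=\gamma^2\Big(1+\frac{4v^2}{\Gamma_\alpha\Gamma_\beta}\Big),\tag{8}$$

where $Y_{\rm off}$ is the off-resonant yield. The full height is reached once $4v^2\gg\Gamma_\alpha\Gamma_\beta$. A slowly relaxing *cis* level that meets a rapidly relaxing *trans* level can thus surrender nearly all of its flux, even through a gap much smaller than the *trans* linewidth. The 2S2M model favors this situation because its baths act only on $|1\rangle$.

By contrast, a change $\Delta\delta$ alters any population at time $t$ by at most $|\Delta\delta|\,t/2+O(\varepsilon)$ (Sec. S1). The resonance is therefore invisible for $t\ll1/\delta_{1/2}$, which explains the insensitivity of the transient dynamics.

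*The Separable Limit:* At $\lambda=0$, Eq. (1) is separable. Its eigenstates that are even in $\phi$ are products $|n,j,k\rangle$, with torsional index $j$ and oscillator index $k$. We retain those below a fixed energy cutoff.

Assume that the retained levels of diabat 1 are nondegenerate, which fails only if a torsional energy difference is a multiple of $\omega$. Choose $E_1=E_1^*$ so that the product ground state $|T\rangle=|1,0,0\rangle$ is degenerate with a level $|0,0,k\rangle$. Such values recur at intervals of $\omega$.

We now declare no state committed and use the observable of Ref. [5], $Y(t)={\rm Tr}\,\Theta\rho(t)$, where $\Theta$ projects onto diabat 1 with $\pi/2\le\phi<3\pi/2$.

**Result 2.** *Let $\kappa\ne0$ and $E_1=E_1^*+\delta$, and start from the Franck–Condon state or any other state of diabat 1 in this basis. With $\delta/\eta$ and $\lambda/\eta\ne0$ fixed, Eq. (2) gives*

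$$\lim_{\tau\to\infty}\lim_{\eta\to0}\frac\eta\tau\int_0^{\tau/\eta}Y(t)\,dt=\langle T|\Theta|T\rangle\Big(1-\frac{2v^2}{\delta^2+4v^2}\Big),\tag{9}$$

*where $v/|\lambda|$ is a positive constant.*

*Proof.* By Sec. S1, for bounded $\eta t$ we may replace Eq. (2) by a Lindblad equation. Its Hamiltonian retains the $\lambda$ and $\delta$ terms only within eigenspaces of the separable Hamiltonian, and its jumps lead downward within diabat 1. Coherences between different eigenspaces drop out of the time average.

Each eigenspace contains at most one level of diabat 1, and population enters only through that level. The $\lambda$ term couples it to at most one combination of diabat-0 levels, which is undamped.

Every level of diabat 1 other than $T$ decays. For $k>0$ this follows from $\langle1,j,k-1|S_x|1,j,k\rangle=\sqrt{k/2}$. For $j>0$ it follows from $\langle1,j-1,k|S_\phi|1,j,k\rangle\ne0$ (Sec. S3). If a decaying level has nonzero coupling to an undamped partner, both eigenmodes contain the decaying level, and both decay. Hence all population eventually reaches the eigenspace of $T$, entering through $T$.

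There it undergoes undamped two-level motion with detuning $\delta$ and some coupling $v$. The mean occupation of $T$ is $1-2v^2/(\delta^2+4v^2)$, whatever the arrival time.

It remains to show that $v\neq0$. The oscillator factor of $T$ is a coherent state with $z=-\kappa/(\sqrt2\,\omega)$, so

$$v\ge|\lambda|\,\langle u^{(0)}_0|u^{(1)}_0\rangle\,\frac{|\langle k|z\rangle\,(z+k/z)|}{\sqrt2}.$$

The torsional ground states $u_0^{(n)}$ are positive functions and $z$ is real and nonzero, so the right side is positive. ∎

For a deep *trans* well, $\langle T|\Theta|T\rangle\approx1$. The long-time yield then drops from about 100% to about 50% over a range of $E_1$ proportional to $\lambda$, while the Hamiltonian stays within $O(\lambda)$ of a separable one. Since $\lambda$ is arbitrarily small, chaos is not necessary, even with the Hamiltonian form, baths and observable of Ref. [5].

***Eigenstate Statistics and Relaxation Pathways—*** To test whether chaos is sufficient, we use its standard signature in eigenfunctions. Off-diagonal matrix elements are modeled as independent Gaussian variables with a prescribed variance envelope [11,12].

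Call a transition $i\to j$ induced by one bath a *channel* $\ell$, with final level $j(\ell)$. Its secular rate is $W_\ell=w_\ell\xi_\ell^2$, where the $\xi_\ell$ are independent standard normal variables. The energies, initial populations and mean rates $w_\ell$ are arbitrary and fixed. The effective number of channels leaving level $i$ is

$$M_i=\sum_{\ell\ {\rm from}\ i}w_\ell\Big/\max_{\ell\ {\rm from}\ i}w_\ell.$$

*Arbitrary Spectra:* Bars and angle brackets denote averages over the $\xi_\ell$. With $p_\ell=W_\ell/\Gamma_i$ and sums over the channels leaving $i$, define

$$\zeta_i=\sum_\ell p_\ell\,(\bar q_{j(\ell)}-\bar q_i),\qquad B_i=\sum_\ell\bar p_\ell\,(\bar q_{j(\ell)}-\bar q_i)^2.$$

The quantity $B_i$ measures how much of the outcome is decided on leaving level $i$.

**Result 3.** *With sums over undecided levels,*

$${\rm Var}\,Y=\sum_i\langle f_i^2\rangle\langle\zeta_i^2\rangle,\qquad\sum_i\bar f_iB_i\le\bar Y(1-\bar Y).\tag{10}$$

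*If all undecided levels have $M_i\ge M>8$ and $\bar f_i\le f_*$, then, for a cascade of any length,*

$$\boxed{{\rm Var}\,Y\le\frac{4f_*}{M-8}\,\bar Y(1-\bar Y)}.\tag{11}$$

*Proof.* A trajectory visits each level at most once, and the rates leaving different levels are independent. Hence $\bar f_i$ and $\bar q_i$ satisfy Eq. (3) with $\bar p$ in place of $p$.

Sum the increments of $\bar q$ along a trajectory and average over trajectories at fixed rates. This gives

$$Y-\bar Y=\sum_if_i\zeta_i.$$

Here $\zeta_i$ has mean zero and depends only on the rates leaving $i$, whereas $f_i$ depends only on the rates leaving higher levels. Each cross term in the square vanishes on averaging over the rates of its lower level, which proves the first relation.

Summing the increments of $\bar q^2$ in the mean chain gives $\sum_i\bar f_iB_i=\bar Y-\sum_j\pi_j\bar q_j^2$, where $j$ runs over all levels. This is at most $\bar Y-\bar Y^2$, which proves the second relation.

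Section S4 shows that $\langle\zeta_i^2\rangle\le gB_i$, with $g=4/(M-4)$. Let $\Phi=\max_i\langle f_i^2\rangle/\bar f_i$, taken over undecided levels with $\bar f_i>0$. Equation (10) then implies

$${\rm Var}\,Y\le g\,\Phi\,\bar Y(1-\bar Y).\tag{12}$$

The flux $f_i$ is itself the yield of a shorter cascade, in which reaching $i$ counts as success and falling below it as failure. Equation (12) therefore also gives ${\rm Var}\,f_i\le g\Phi\bar f_i$. It follows that $\Phi\le f_*+g\Phi$, or $\Phi\le f_*/(1-g)$. Inserting this in Eq. (12) proves Eq. (11). ∎

Related quantities appear in nuclear physics, where fluxes and branching numbers are used to count decay paths [13]. Psaltis [14] gave a leading-order variance decomposition for γ-ray cascades with uncertain branching ratios. The first relation in Eq. (10) is a counterpart that holds to all orders.

Equation (11) limits parametric sensitivity however violently the eigenvectors change. By the triangle inequality, the root-mean-square difference between the yields at two parameter values is at most the difference of their means plus the two standard deviations.

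Equation (10) also tells us which part of a spectrum matters: a level contributes only if it carries flux and has $B_i>0$. The level repulsion in Ref. [5] is clearest between 4 and 6.4 eV, whereas the dynamics there is converged using states below 3 eV. Those higher levels carry negligible flux.

As an explicit example, take $N$ undecided states with any Hamiltonian $H(\theta)$ whose spectrum stays in a fixed band. It may have Wigner spacings and arbitrarily many avoided crossings. Place $N$ committed *cis* levels and $N$ committed *trans* levels, with matching energies, in a fixed band strictly below. Start in the upper band, and draw one $\theta$-independent coupling operator from the Gaussian orthogonal ensemble.

Orthogonal invariance makes our Gaussian hypothesis exact at every $\theta$. The *cis*–*trans* symmetry gives $\bar Y=1/2$, and the channels into committed states give $M\ge c_0N$ for a constant $c_0>0$. For large $N$, Eq. (11) becomes

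$$\big\langle[Y(\theta)-\tfrac12]^2\big\rangle\le\frac1{c_0N-8}\qquad\text{for every }\theta.$$

The expected fraction of any parameter scan showing a deviation of fixed size thus tends to zero as $N$ grows. Chaos is not sufficient.

*The Distribution of the Yield:* A uniform cascade can be solved completely. Number the levels by integers, with $i\le0$ committed and labeled *cis* or *trans* in any pattern. From each $i\ge1$, let $\nu_k$ channels lead to $i-k$, for $k=1,\dots,K$, with $\nu_1\ge1$ and all $w_\ell$ equal.

Each level then has $M=\sum_k\nu_k$ outgoing channels, and $n=\sum_kk\nu_k$ channels cross the commitment threshold. Of these, suppose $n_{\rm T}\ge1$ end in *trans* and $n_{\rm C}\ge1$ end in *cis*.

**Result 4.** *As the starting level moves up the cascade, the yield converges almost surely. The limit has probability density*

$$\mathcal P(Y)\propto Y^{n_{\rm T}/2-1}(1-Y)^{n_{\rm C}/2-1},\qquad\bar Y=\frac{n_{\rm T}}n,\qquad{\rm Var}\,Y=\frac{2\bar Y(1-\bar Y)}{n+2}.\tag{13}$$

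*Proof.* Consider the $n$ channels that lead from levels above $L$ to levels at or below $L$. Inject into each an amount equal to the square of a standard normal variable, independently of one another and of the rates.

Level $L$ receives the sum of $M$ such amounts and divides it in the proportions $\xi_\ell^2/\sum_{\ell'}\xi_{\ell'}^2$. The length and direction of a standard Gaussian vector are independent, so the $M$ outgoing amounts are again independent squared normal variables. The channels crossing the next cut thus carry amounts with the original joint distribution.

By induction the same holds at the threshold. The fraction ending in *trans* is therefore a sum of $n_{\rm T}$ independent squared normal variables divided by the sum of all $n$. It has the beta distribution (13) for every $L$.

This fraction is a weighted mean of $q_{L-K+1},\dots,q_L$. Let $I_L$ be the smallest interval containing these committors. By Eq. (3) the intervals are nested. From each of the levels $L+1,\dots,L+K$, level $L$ is reached with probability at least $\prod_{i=L+1}^{L+K}p_{i,i-1}$, so

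$$|I_{L+K}|\le\Big(1-\prod_{i=L+1}^{L+K}p_{i,i-1}\Big)|I_L|.$$

For successive blocks these factors are independent, identically distributed and almost surely below 1. The intervals therefore shrink almost surely to a point, which is the limit of both $q_L$ and the weighted mean. ∎

The invariance used in this proof is closely related to the time-reversal property of random walks in Dirichlet environments, from which Sabot and Tournier obtain beta laws for return probabilities [15].

Result 4 shows that Eq. (11) is asymptotically sharp up to a factor of two. Feeding the $n$ channels of a high cut equally gives $f_*=M/n$, so for large $M$ the bound is about $4\bar Y(1-\bar Y)/n$.

For one bath that connects each level to the next $M$ levels, $n=M(M+1)/2$. The standard deviation near $\bar Y=1/2$ is then about $1/M$, the ratio of the level spacing to the energy range of a single jump. A chaotic cascade can thus fluctuate strongly when its spectrum is sparse. As an illustration, the mean of 0.55 and spread of about 0.10 reported in Ref. [6] would correspond to $n\approx48$ if the spread were entirely of this kind.

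*Overlapping Levels:* In a dense spectrum the secular approximation can fail. A related bound then holds for the nonsecular Lindblad equation [16] with jump operators $\langle j|L_b|i\rangle=\sqrt{w_\ell}\,\xi_\ell$ and no Lamb shift.

Let $X_{\rm u}$ be the time-integrated density matrix of the undecided states. Then $t_{\rm c}={\rm Tr}X_{\rm u}$ is the mean commitment time, and $N_*=t_{\rm c}^2/{\rm Tr}X_{\rm u}^2$ counts the states that share this time. With $\Gamma_*=\sum_b\|L_b\|^2$ and $M_*=\Gamma_*/\max_\ell w_\ell$, Sec. S5 proves

$${\rm Var}\,Y\le4\Big\langle\frac{(\Gamma_*t_{\rm c})^2}{M_*N_*}\Big\rangle\tag{14}$$

for any ratio of linewidths to level spacings. Fluctuations are again suppressed by many channels and many occupied states, provided that $\Gamma_*t_{\rm c}$ remains moderate.

***Possible Experimental Tests—*** The variance in Eqs. (11) and (13) need not require single-molecule detection. Suppose that each molecule keeps its own parameters during a bleaching experiment, that all absorb at the same rate, and that the product does not convert back. After a mean dose of $D$ absorbed photons per molecule, the surviving fraction is $\langle e^{-DY}\rangle$, and

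$$\ln\langle e^{-DY}\rangle=-\bar YD+\tfrac12({\rm Var}\,Y)D^2+O(D^3).$$

The curvature of a macroscopic bleaching curve therefore measures the spread of yields, as in dispersive hole-burning kinetics [17]. Variation of the absorption rate with orientation and site would have to be calibrated separately. For chaotic eigenstates, Eq. (13) predicts a spread that falls as the vibrational density of states rises.

***Open Theoretical Challenges—*** Our results concern zero-temperature master equations, and Results 1 and 2 are weak-damping limits. Thermal dephasing and nonperturbative bath effects remain to be treated. The Gaussian hypothesis behind Results 3 and 4 is the usual model of chaotic eigenstates, and we have not derived it from Eq. (1).

We have also not determined how much of the variation at the fitted parameters of Ref. [5] comes from isolated resonances and how much from sparsely spaced, strongly mixed levels. Equation (4) allows this to be tested crossing by crossing, using only the data of a secular calculation.

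***Conclusion—*** At an isolated avoided crossing, the steady-state yield of a weakly damped photoreaction can change by up to $f\,\Delta q\,\chi$, and this amount is attained in the secular limit. Extreme sensitivity occurs in the rhodopsin model arbitrarily close to its separable limit, while chaotic eigenstates with many decay channels make the yield self-averaging. Level spacing statistics therefore cannot diagnose the effect. Its size is governed by how strongly the relaxing population is concentrated on the levels and transitions that decide the outcome.

## Supporting Information

**S1. Averaging.** The following is a finite-dimensional form of the averaging argument underlying the weak-coupling limit [18]. Let

$$\mathcal L=\mathcal L_0+\mathcal L_h+\eta\mathcal K+\mathcal E.$$

Here $\mathcal L_0$ is fixed and anti-Hermitian, with eigenvalues $\mu$ and projectors $\mathcal P_\mu$, and $\mathcal K$ is fixed. Assume that $[\mathcal L_h,\mathcal L_0]=0$, $\mathcal L_h=O(\varepsilon)$, $\mathcal E=O(\eta\varepsilon)$ and $\eta\le\varepsilon$. Define $\mathcal K_{\rm av}=\sum_\mu\mathcal P_\mu\mathcal K\mathcal P_\mu$ and $\mathcal L_{\rm av}=\mathcal L_0+\mathcal L_h+\eta\mathcal K_{\rm av}$.

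If $\|e^{t\mathcal L_{\rm av}}\|\le C_1e^{-c\eta t}$ with fixed $C_1$ and $c\ge0$, then for small $\varepsilon$

$$\|e^{t\mathcal L}-e^{t\mathcal L_{\rm av}}\|\le C\varepsilon(1+\eta t)\,e^{-(c-C\varepsilon)\eta t}.\tag{S1}$$

To prove this, set $\mathcal Z=\sum_{\mu\ne\mu'}\mathcal P_\mu\mathcal K\mathcal P_{\mu'}/(\mu'-\mu)$, so that $[\mathcal L_0,\mathcal Z]=\mathcal K_{\rm av}-\mathcal K$. With $\mathcal U=1+\eta\mathcal Z$, direct multiplication gives $\mathcal U^{-1}\mathcal L\,\mathcal U=\mathcal L_{\rm av}+\mathcal R$, where $\mathcal R=O(\eta\varepsilon)$. The Dyson series yields

$$\|e^{t(\mathcal L_{\rm av}+\mathcal R)}-e^{t\mathcal L_{\rm av}}\|\le C_1e^{-c\eta t}\big(e^{C_1\|\mathcal R\|t}-1\big).$$

Together with $\mathcal U=1+O(\eta)$, this proves Eq. (S1).

In both applications $\mathcal L_0=-i[H_0,\cdot]$. Let $P_E$ be the spectral projectors of $H_0$, and let $\mathcal D_0$ be the dissipator built from $H_0$. Its average has Lindblad form, with jump operators $\sqrt{J_b(\Omega)}\sum_EP_{E-\Omega}S_bP_E$ for $\Omega>0$.

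We take $\mathcal E=\eta(\mathcal D-\mathcal D_0)$, which is $O(\eta\|H_{\rm s}-H_0\|)$. Indeed, $\Lambda_b=\frac12J_b(\hat\Omega)S_b$ with the Hermitian superoperator $\hat\Omega=[\,\cdot\,,H_{\rm s}]$. The function $J_b$ is Lipschitz, and a Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert–Schmidt norm, as one sees by taking matrix elements between the two eigenbases.

For Result 2, $H_0$ is the separable Hamiltonian at $E_1^*$. We take $\mathcal L_h=0$, $\varepsilon=\eta$, $c=0$ and $\mathcal K=\mathcal D_0-i[(H_{\rm s}-H_0)/\eta,\cdot]$. On the sectors with $\mu\ne0$, $\mathcal L_{\rm av}$ has an inverse of order one. These sectors therefore contribute $O(\eta/\tau)$ to the average in Eq. (9).

Finally, the averaged evolution contracts the trace norm. By the standard Duhamel bound (see, e.g., Ref. [9]), a change $\Delta\delta$ moves the state by at most $|\Delta\delta|t$ in trace norm, and any probability by at most half of that.

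**S2. Reduction to Eq. (7).** The dissipator annihilates operators supported on committed states. The elements of $\rho$ with at least one undecided index therefore evolve autonomously. We apply Sec. S1 to these elements, with $\mathcal L_h=-i[h,\cdot]$ and $\mathcal K=\mathcal D_0$.

Under $\mathcal L_{\rm av}$, the blocks $\rho_E=P_E\rho P_E$ obey

$$\dot\rho_E=-i[h,\rho_E]-\tfrac12\{\Gamma_E,\rho_E\}+\eta\sum_b\sum_{E'>E}J_b(E'-E)\,P_ES_b\rho_{E'}S_bP_E,\tag{S2}$$

where $\Gamma_E$ is $\Gamma$ for the pair and $\Gamma_i$ for a single level. Each undecided block loses population at a rate bounded below by a fixed multiple of $\eta$. It is fed only by finitely many higher blocks, at rates $O(\eta)$. The undecided population thus decays exponentially in $\eta t$, uniformly in $h$.

Positivity gives $|\rho_{ij}|^2\le\rho_{ii}\rho_{jj}$, so all retained elements decay exponentially as well. Since density matrices span all operators, the hypothesis of Sec. S1 holds with $c>0$.

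The yield is the initial *trans* population plus a linear functional, determined by $\mathcal D$, of the retained elements of $\eta\int_0^\infty\rho\,dt$. By Eq. (S1), using the averaged evolution and $\mathcal D_0$ changes it by $O(\varepsilon)$. The sectors with $\mu\ne0$ contribute $O(\eta)$. Up to $O(\varepsilon)$, the yield is therefore that of Eq. (S2).

Now integrate Eq. (S2) over time. A level above the pair has integrated population $f_j/\Gamma_j$, independent of $h$, so the pair obeys Eq. (7). It sends the amount ${\rm Tr}(G_jX)$ to each lower level $j$, and a fraction $q_j$ of this ends in *trans*. The total is ${\rm Tr}(\Gamma^qX)$. Paths that bypass the pair contribute a constant.

**S3. Torsional matrix elements.** The even torsional eigenfunctions $u_j$ of diabat 1, with energies $e_j$, solve a Neumann problem on $[0,\pi]$. Normalize them by $u_j(0)>0$. The Wronskian $\mathcal W=u_{j-1}u_j'-u_{j-1}'u_j$ vanishes at both ends and satisfies

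$$\mathcal W'=-2m(e_j-e_{j-1})\,u_{j-1}u_j.$$

That it keeps one sign is classical (cf. Ref. [19]). Its interior critical points are the zeros of $u_j$ and $u_{j-1}$, which interlace by Sturm's theorem, beginning with a zero of $u_j$. At a zero of $u_j$, the factors $u_{j-1}$ and $u_j'$ have opposite signs. At a zero of $u_{j-1}$, the factors $u_{j-1}'$ and $u_j$ have equal signs.

Thus $\mathcal W$ is negative at every interior critical point, and hence nonpositive throughout. Integration by parts gives

$$2m(e_j-e_{j-1})\int_0^\pi u_{j-1}u_j\cos\phi\,d\phi=-\int_0^\pi\mathcal W\sin\phi\,d\phi>0.$$

**S4. Fluctuations of a single branching.** We use the Gaussian Poincaré inequality [20]: for a function $\zeta$ of independent standard normal variables, ${\rm Var}\,\zeta\le\langle|\nabla\zeta|^2\rangle$.

Fix a level with $M_i>4$. Let $w_*$ be its largest mean rate, and put $y_\ell=\bar q_{j(\ell)}-\bar q_i$. Since $\partial\zeta_i/\partial\xi_\ell=2w_\ell\xi_\ell(y_\ell-\zeta_i)/\Gamma_i$,

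$$|\nabla\zeta_i|^2\le\frac{4w_*}{\Gamma_i}\sum_\ell p_\ell(y_\ell-\zeta_i)^2\le\frac{4w_*}{\Gamma_i}\sum_\ell p_\ell y_\ell^2.$$

Define

$$\Psi(t)=\langle W_\ell e^{-t\Gamma_i}\rangle=\frac{w_\ell}{1+2tw_\ell}\prod_{\ell'}(1+2tw_{\ell'})^{-1/2}.$$

Then $\bar p_\ell=\int_0^\infty\Psi\,dt$ and $\langle p_\ell/\Gamma_i\rangle=\int_0^\infty t\Psi\,dt$. Differentiation shows that $-(1+2tw_*)\Psi'\ge M_iw_*\Psi$.

Multiply this inequality by $t$ and integrate by parts. The boundary terms vanish because there are at least five channels, and we obtain

$$\int_0^\infty(1+4tw_*)\Psi\,dt\ge M_iw_*\int_0^\infty t\Psi\,dt.$$

Hence $w_*\langle p_\ell/\Gamma_i\rangle\le\bar p_\ell/(M_i-4)$, and so $\langle\zeta_i^2\rangle\le4B_i/(M_i-4)$.

**S5. Proof of Eq. (14).** We may assume that $t_{\rm c}$ is finite almost surely, since otherwise the right side is taken to be infinite. Write $Y={\rm Tr}\,Q\rho(0)$, where $0\le Q\le1$ is the operator form of the committor (cf. Ref. [21]). The $L_b$ annihilate committed states, and $Q$ has no elements between committed and undecided states.

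Duhamel's formula for a variation of the jump operators then gives

$$dY=2\sum_b{\rm Re\,Tr}\Big[dL_b^\top\Big(QL_bX_{\rm u}-\tfrac12L_b\{Q,X_{\rm u}\}\Big)\Big].$$

The operator in parentheses is unchanged when $Q$ is replaced by $Q-\frac12$, whose norm is at most $\frac12$. Its Hilbert–Schmidt norm is therefore at most $\|L_b\|({\rm Tr}X_{\rm u}^2)^{1/2}$. It follows that

$$|\nabla_\xi Y|^2\le4\,(\max_\ell w_\ell)\,\Gamma_*\,{\rm Tr}X_{\rm u}^2.$$

The yield is a bounded rational function of the $\xi_\ell$, so it is smooth along almost every coordinate line. The Poincaré inequality therefore applies and gives Eq. (14).
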